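\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KG}{\mathrm{KG}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Intersection patterns via truncated barycentric coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small A theorem of Frick transfers Tverberg-type results from a simplicial complex to a subcomplex, at the cost of one dimension for each color in a coloring of the missing faces. We prove it in full generality by writing down one explicit map in barycentric coordinates. Earlier arguments construct constraint functions and, separately, extend a given map from the subcomplex. Here the extension is obtained by subtracting the constraint functions from the coordinates. No subdivision, metric, auxiliary complex, or extension theorem is needed.
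\end{abstract}

\section{Introduction}

\noindent
If the $n$-element subsets of a $(2n+k)$-element set are colored with $k+1$ colors, then two disjoint subsets receive the same color. Kneser~\cite{kneser} posed this as a problem, and Lov\'asz~\cite{lovasz} solved it with the Borsuk--Ulam theorem. Versions for $r$ pairwise disjoint sets are due to Alon, Frankl, and Lov\'asz~\cite{afl} and, for arbitrary set systems, to K\v{r}\'{\i}\v{z}~\cite{kriz}.

Theorems of Tverberg type ask a similar question about maps. An \emph{$r$-fold coincidence} of a map defined on a simplicial complex consists of $r$ pairwise disjoint faces whose images have a point in common. The link between coincidences and colorings goes back to Sarkaria~\cite{sarkaria1990, sarkaria1991}; see also Matou\v{s}ek~\cite{matousek}. Frick gave it the following general form. For complexes $K \subseteq L$, call the inclusion-minimal faces of $L$ outside of $K$ \emph{missing faces}. They are the vertices of a hypergraph $\KG^r(K,L)$, whose hyperedges are the sets of $r$ pairwise disjoint missing faces.

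\begin{theorem*}[Frick~{\cite[Theorem~4.5]{frick2017}}]
Fix integers $d,k \ge 0$ and $r \ge 2$, and let $K$ be a subcomplex of a simplicial complex $L$ with $\chi(\KG^r(K,L)) \le k$. If each continuous map $L \longrightarrow \R^{d+k}$ has an $r$-fold coincidence, then so does each continuous map $K \longrightarrow \R^d$.
\end{theorem*}

The consequences drawn in~\cite{frick2017} include Kneser's conjecture, the chromatic number of stable Kneser graphs, the generalized van Kampen--Flores theorem, and colored Tverberg theorems. For later applications see~\cite{aslam, frick2020}.

The existing proofs follow the constraint method of Blagojevi\'c, Frick, and Ziegler~\cite{bfz}, an instance of which appears in Gromov~\cite{gromov}. Given $f\colon K \longrightarrow \R^d$, they perform two constructions: they extend $f$ to $L$, and they build $k$ further coordinates that force a coincidence to lie in~$K$.
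\begin{compactitem}
\item In~\cite{frick2017} the coloring is extended to all faces outside of $K$ and turned into a simplexwise affine map on the barycentric subdivision of~$L$. A lemma then analyzes how images of faces under this map intersect. The extension of $f$ is invoked as a standard fact.
\item The shortest route known to us assigns to each color a subcomplex, checks that these subcomplexes are unavoidable and intersect in~$K$, and uses the distances to them as in~\cite[Theorem~4.4]{bfz}. Frick and Harrison~\cite[Section~4]{frickharrison} argue in this way for $r=2$ and $L$ a simplex, and the reasoning carries over to all $r$ and~$L$. One still has to extend~$f$, either by Tietze's theorem or, as they do, over a barycentric subdivision.
\end{compactitem}

We keep the frame of the constraint method, but merge the two constructions. For each color we add up the smallest barycentric coordinates of a point on the missing faces of that color. Subtracting these numbers from all coordinates, and truncating at zero, moves the point into the cone over~$K$, where $f$ is defined by scaling. This one observation extends~$f$, and it also shows that the common zeros of the constraints lie in~$K$. The resulting proof, given for Theorem~\ref{thm:main} below, has no lemmas and quotes no results.

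The ingredients have precedents. Haviv~\cite[Section~3]{haviv} derives K\v{r}\'{\i}\v{z}'s bound from consensus division using essentially the same functions, with a maximum in place of our sum. Truncation at a variable level is a familiar device for making partitions of unity locally finite. Splitting a point into a part in $K$ and a remainder is the idea behind Sarkaria's inequality~\cite[Section~5.7]{matousek}. To our knowledge, the new step is to use the constraints themselves as the truncation level.

\section{Tverberg-type theorems and missing faces}
\label{sec:prelim}

\noindent
We regard a point of a simplicial complex $L$ as its vector $x=(x_v)$ of barycentric coordinates. Thus $x_v \ge 0$, $\sum_v x_v = 1$, and $\supp x = \{v : x_v > 0\}$ is a face of~$L$. An $r$-fold coincidence of a map then amounts to $r$ points with pairwise disjoint supports and equal images. Complexes may be infinite; as usual, a map is continuous if it is continuous on each face.

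The empty set is a face of every complex, so missing faces are nonempty. A face of $L$ belongs to the subcomplex $K$ exactly when it contains no missing face. A coloring of a hypergraph is \emph{proper} if no hyperedge is monochromatic, and $\chi$ is the least number of colors in a proper coloring.

The next result supplies the standard examples for~$L$. We use it only in the two applications, Theorem~\ref{thm:kneser} and Corollary~\ref{cor:bound}. We write $\Delta_N$ for the $N$-simplex.

\begin{theorem}[Topological Tverberg theorem~\cite{bajmoczy, bss, ozaydin}]
\label{thm:tverberg}
If $r \ge 2$ is a prime power, $d \ge 0$, and $N \ge (r-1)(d+1)$, then each continuous map $\Delta_N \longrightarrow \R^d$ has an $r$-fold coincidence.
\end{theorem}

\section{Kneser's conjecture in coordinates}
\label{sec:kneser}

\noindent
As an illustration we first run the argument of~\cite[Section~3]{frick2017} with explicit constraint functions. Section~\ref{sec:general} does not depend on this section.

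\begin{theorem}[Lov\'asz~\cite{lovasz}]
\label{thm:kneser}
Let $n \ge 2$ and $k \ge 0$. For every coloring $c$ of the $n$-subsets of $\{1, \dots, 2n+k\}$ by $1, \dots, k+1$, two disjoint $n$-subsets have the same color.
\end{theorem}

\begin{proof}
On the simplex with vertices $1, \dots, 2n+k$ consider the $2n+k-2$ functions
\[
\sum_v v^i x_v \quad (1 \le i \le 2n-3), \qquad\quad g_j(x) = \sum_{c(\tau)=j} \, \min_{v \in \tau} x_v \quad (1 \le j \le k+1).
\]
By Theorem~\ref{thm:tverberg} for $r=2$, each of them takes the same value at two points $x$ and $y$ with disjoint supports. Hence $\sum_v v^i(x_v-y_v) = 0$ for $0 \le i \le 2n-3$, and by Vandermonde's determinant $x-y$ has at least $2n-1$ nonzero entries. So one of the supports, say $\supp x$, contains an $n$-set. If $j$ is its color, then $g_j(y) = g_j(x) > 0$, and $\supp y$ contains an $n$-set of color $j$ as well.
\end{proof}

\section{The general theorem for hypergraph colorings}
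\label{sec:general}

\noindent
In Section~\ref{sec:kneser} the first $2n-3$ functions were defined on the whole simplex from the start. In general they are given only on~$K$, and we evaluate them at a truncated point.

\begin{theorem}
\label{thm:main}
Fix integers $d,k \ge 0$ and $r \ge 2$, and let $K$ be a subcomplex of a simplicial complex $L$ with $\chi(\KG^r(K,L)) \le k$. If each continuous map $L \longrightarrow \R^{d+k}$ has an $r$-fold coincidence, then so does each continuous map $f\colon K \longrightarrow \R^d$.
\end{theorem}

\begin{proof}
Let $c$ be a proper coloring of the missing faces by $1, \dots, k$. For $x \in L$ define numbers $g_j(x) \ge 0$ and a vector $\bar x$ by
\[
g_j(x) = \sum_{c(\tau)=j} \, \min_{v \in \tau} x_v, \qquad\quad \bar x_v = \max\{0,\; x_v - g_1(x) - \dots - g_k(x)\}.
\]
For each missing face $\tau$, the term $\min_{v\in\tau} x_v$ is among those subtracted, so $\bar x$ vanishes at some vertex of~$\tau$. Hence $\supp \bar x \subseteq \supp x$ contains no missing face, that is,
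\begin{equation}
\label{eq:support}
\supp \bar x \ \text{ is a face of } K.
\end{equation}
With the convention $f(0)=0$ and $f(ty) = tf(y)$ for $y \in K$ and $t>0$, we can therefore define
\[
F\colon L \longrightarrow \R^{d+k}, \qquad F(x) = \bigl(f(\bar x),\, g_1(x), \dots, g_k(x)\bigr).
\]
This map is continuous on each face $\sigma$ of~$L$: only the finitely many $\tau \subseteq \sigma$ contribute to the sums, and $tf(y) \to 0$ as $t \to 0$, uniformly for $y$ in the compact set $K \cap \sigma$.

By hypothesis there are points $x^1, \dots, x^r \in L$ with pairwise disjoint supports and $F(x^1) = \dots = F(x^r)$. If the common value $g_j(x^1) = \dots = g_j(x^r)$ were positive, each support would contain a missing face of color~$j$, and these $r$ faces would form a monochromatic hyperedge. So all $g_j(x^i)$ are zero, and $\bar x^i = x^i$. By~\eqref{eq:support} the points $x^i$ lie in~$K$, and the first $d$ coordinates of $F$ give $f(x^1) = \dots = f(x^r)$.
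\end{proof}

\begin{example}
Let $L$ be an edge and let $K$ consist of its endpoints $e_1$ and~$e_2$. The edge is the only missing face, and $g_1(x) = \min\{x_1,x_2\}$. As $x$ runs from $e_1$ to~$e_2$, the vector $\bar x$ runs straight from $e_1$ to $0$ and on to~$e_2$. Thus $F$ joins $(f(e_1),0)$ to $(f(e_2),0)$ by two segments that meet at $(0,\frac12)$. Since $L$ does not retract onto~$K$, this also shows why $\bar x$ must be allowed to leave $K$ for the cone over it.
\end{example}

We close by recovering the bound on chromatic numbers that is used for the coloring results of~\cite{frick2017}.

\begin{corollary}[Frick~{\cite[Corollary~4.7]{frick2017}}]
\label{cor:bound}
Let $r \ge 2$ be a prime power and $K \subseteq \Delta_N$. If some continuous map $K \longrightarrow \R^d$ has no $r$-fold coincidence, then $\chi(\KG^r(K,\Delta_N)) \ge \lfloor \frac{N}{r-1} \rfloor - d$.
\end{corollary}

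\begin{proof}
Put $k = \lfloor \frac{N}{r-1} \rfloor - d - 1$; we may assume $k \ge 0$. Since $N \ge (r-1)(d+k+1)$, each continuous map $\Delta_N \longrightarrow \R^{d+k}$ has an $r$-fold coincidence by Theorem~\ref{thm:tverberg}. Theorem~\ref{thm:main} now rules out $\chi(\KG^r(K,\Delta_N)) \le k$.
\end{proof}

\end{document}
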